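\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
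\newcommand{\nc}{{\rm nc}}
\newcommand{\cb}{{\rm cb}}
\newcommand{\Krein}{Kre\u{\i}n}

\begin{document}

\title[nc Reproducing kernel \Krein\ spaces]
{Noncommutative reproducing kernel \Krein\ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball, Marx and Vinnikov characterized completely positive free noncommutative
kernels by reproducing kernel Hilbert spaces and by Kolmogorov decompositions.
We remove the positivity hypothesis. A Hermitian noncommutative kernel has a
reproducing kernel \Krein\ space with a compatible $C^*$-algebra action, has an
indefinite Kolmogorov decomposition, and is a difference of completely positive
kernels, exactly when its domain is an increasing union of countably many sets
on which it is bounded. The norm estimates are equalities. This settles the
Jordan decomposition problem for noncommutative kernels, previously solved for
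finite admissible sets. The underlying factorization holds for noncommutative
functions of every order. We also find all domains on which the boundedness
condition is automatic. For analytic kernels it is automatic in finitely many
variables, and it can fail over every infinite-dimensional operator space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

Our aim is to extend the theory of noncommutative reproducing kernel spaces of
Ball, Marx and Vinnikov \cite{BMV1} from positive kernels to the largest class
of kernels for which it can hold.

The classical model is the following. Let $K$ be a Hermitian kernel on a set
$\Omega$, with values in the bounded operators $\cL(\cY)$ on a Hilbert space
$\cY$. By work going back to Schwartz \cite{Schwartz} (see also \cite{CG}),
three conditions are equivalent:
\begin{itemize}
\item $K$ is the reproducing kernel of a \textbf{\Krein\ space} of functions on
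$\Omega$;
\item $K$ has a \textbf{Kolmogorov decomposition} $K(z,w)=H(z)JH(w)^*$ with
$J=J^*=J^{-1}$;
\item $K$ has a \textbf{Jordan decomposition} $K=K_+-K_-$ into positive kernels.
\end{itemize}
The case $J=I$ is the theory of Aronszajn \cite{Aron}. Not every Hermitian
kernel satisfies these conditions; positive results for holomorphic kernels are
due to Alpay \cite{Alpay} and Constantinescu--Gheondea \cite{CG}. Wittstock
\cite{Wittstock} proved that a Hermitian map from a $C^*$-algebra $\cA$ to
$\cL(\cY)$ is a difference of completely positive (cp) maps exactly when it is
completely bounded. Bhattacharyya--Dritschel--Todd \cite{BDT} united the two
theories. They showed that a kernel with values in $\cL(\cA,\cL(\cY))$, as in
\cite{BBLS}, is a linear combination of cp kernels exactly when it can be
rescaled to be completely contractive. They also showed that a kernel with
completely bounded values on a countable set can always be so rescaled.

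In free noncommutative (nc) function theory \cite{KVV} the points are square
matrices of all sizes, and functions and kernels must respect the intertwining
relations between points. The main theorem of \cite{BMV1} (Theorem 3.1 there)
says that a kernel is a cp nc kernel if and only if it reproduces a Hilbert
space of nc functions carrying a $*$-representation of $\cA$, if and only if
\[
K(Z,W)(P)=H(Z)\sigma(P)H(W)^*
\]
for a nc function $H$ and a $*$-representation $\sigma$. A version for
$W^*$-correspondences has been given by Barik--Muhly--Solel \cite{BMS}. In
\cite{BMV3}, Ball, Marx and Vinnikov proved the Arveson extension theorem for cp
nc kernels, so that $\cA$ may be replaced by an operator system. They also
posed, as Problem A, the problem of writing a general nc kernel as a linear
combination of cp nc kernels. They solved it for kernels with completely bounded
values on a set which is \emph{finite} and \emph{admissible}; the latter means
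that the matrices commuting with the direct sum of the points form a
$C^*$-algebra. This excludes even a single $2\times2$ Jordan block. As far as we
know, it is the best earlier result on the problem.

Here we give a complete solution. For a domain $\Omega$ closed under direct
sums, the condition is that
\begin{equation}\label{intro}
\Omega=\bigcup_{N\ge1}E_N,\qquad \sup_{Z,W\in E_N}\|K(Z,W)\|<\infty,
\end{equation}
for some increasing sequence of subsets $E_N$ closed under direct sums. Theorem
\ref{T:main} shows that, for Hermitian $K$, this is necessary and sufficient for
the nc forms of the three classical conditions. It gives the least possible
size of $H$ and of $K_++K_-$, and it applies to arbitrary point sets. For cp
kernels it reduces to \cite[Theorem 3.1]{BMV1}. It rests on a factorization
theorem for nc functions of any order (Theorem \ref{T:factor}).

One would like to dispense with \eqref{intro}, and Section \ref{S:auto}
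determines when that is possible. The condition holds for all kernels with
completely bounded values if and only if nc functions on $\Omega$ are determined
by their values on some countable set (Theorem \ref{T:count}). It holds for all
locally completely bounded kernels on open nc sets in finitely many variables,
and the factors are then holomorphic (Theorem \ref{T:open}). The last statement
is sharp in two ways. It fails over every infinite-dimensional operator space
(Theorem \ref{T:infdim}). And in two or more variables, a uniformly analytic
kernel need not have uniformly analytic factors (Theorem \ref{T:unif}).

The proof of Theorem \ref{T:factor} has two steps. The first disregards the
intertwining relations and applies the
Christensen--Sinclair--Paulsen--Smith theorem. This is the known route to the
factorization of operator-valued and multidimensional Schur multipliers
\cite{MTT,JTT}, and the use of weights comes from \cite{BDT}. The second step
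restores the intertwining relations by compressing each factor. It is modeled
on the reduction of a linear system to its controllable and observable part,
and is close in spirit to Smith's treatment of completely bounded module maps
\cite{Smith}. It requires no selfadjointness of the family of intertwiners,
which is why admissibility disappears.

\section{Global and noncommutative kernels}\label{S:prelim}

\subsection{Point sets, functions and kernels}\label{S:sets}

For a set $\cS$ put $\cS_\nc=\amalg_{n\ge1}\cS^{n\times n}$, and for
$\Omega\subset\cS_\nc$ put $\Omega_n=\Omega\cap\cS^{n\times n}$. A \textbf{nc
set} is a subset closed under direct sums. We treat the two settings of
\cite{BMV1} at once by specifying certain scalar matrices, called \textbf{links}
and written $\alpha\colon Z\to\widetilde Z$, between points of a nonempty set
$\Omega$.
\begin{itemize}
\item In the \textbf{nc case}, $\Omega$ is any subset of $\cV_\nc$ for a complex
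vector space $\cV$. The links are the matrices $\alpha$ with
$\alpha Z=\widetilde Z\alpha$.
\item In the \textbf{global case}, $\Omega$ is a nc set. The links are the
identity matrices $Z\to Z$, the coordinate inclusions $Z_i\to Z_1\oplus Z_2$ and
the coordinate projections $Z_1\oplus Z_2\to Z_i$.
\end{itemize}
A function $f$ is \textbf{graded} if it sends $\Omega_n$ to $n\times n$ matrices
over a fixed vector space. It is a \textbf{global/nc function} if also
$\alpha f(Z)=f(\widetilde Z)\alpha$ for every link
$\alpha\colon Z\to\widetilde Z$.

Throughout, $\cA$ is a unital $C^*$-algebra. A \textbf{graded kernel} $K$
assigns to $Z\in\Omega_n$ and $W\in\Omega_m$ a bounded linear map
$K(Z,W)\colon\cA^{n\times m}\to\cL(\cY)^{n\times m}$. It is a \textbf{global/nc
kernel} if
\begin{equation}\label{kerlink}
\alpha\,K(Z,W)(P)\,\beta^*=K(\widetilde Z,\widetilde W)(\alpha P\beta^*)
\end{equation}
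for all links $\alpha\colon Z\to\widetilde Z$ and
$\beta\colon W\to\widetilde W$. In the global case this says that $K$ respects
direct sums. We put $K^*(Z,W)(P)=K(W,Z)(P^*)^*$ and call $K$ \textbf{Hermitian}
if $K=K^*$. Any global/nc kernel equals
$\operatorname{Re}K+i\operatorname{Im}K$, where
$\operatorname{Re}K=(K+K^*)/2$ and $\operatorname{Im}K=(K-K^*)/2i$ are Hermitian
global/nc kernels.

Representations are applied to matrices entrywise, and an operator on a Hilbert
space $\cX$ acts diagonally on $\cX^n$. Such a diagonal action commutes with
scalar matrices.

\subsection{Bounded and completely positive kernels}

Let $\bZ=(Z_s)$ and $\bW=(W_t)$ be finite lists of points, with repetitions
allowed. The associated \textbf{block map} is
\[
K(\bZ,\bW)([P_{st}])=[K(Z_s,W_t)(P_{st})].
\]
A global/nc kernel is \textbf{completely positive} if all the maps $K(\bZ,\bZ)$
are positive. Repeating the list shows that they are then cp maps. For
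$E,E'\subset\Omega$ put
\[
\|K\|_{E,E'}=\sup\{\|K(\bZ,\bW)\|\colon\bZ\text{ in }E,\ \bW\text{ in }E'\},
\qquad\|K\|_E=\|K\|_{E,E}.
\]
For example, $\|K\|_{\{Z\},\{W\}}=\|K(Z,W)\|_\cb$. We call $K$ \textbf{countably
bounded} if $\Omega$ is the union of an increasing sequence of sets $E_N$ with
$\|K\|_{E_N}<\infty$. These kernels form a vector space closed under
$K\mapsto K^*$.

If $\Omega$ is a nc set and $K$ is a global/nc kernel, then
$K(\bZ,\bW)=K(\bigoplus Z_s,\bigoplus W_t)$. Thus complete positivity has the
same meaning as in \cite{BMV1}. Moreover $\|K\|_E$ is the supremum of
$\|K(Z,W)\|$ over finite direct sums $Z,W$ of points of $E$, so countable
boundedness is condition \eqref{intro}.

A \textbf{weight} is any function $w\colon\Omega\to(0,\infty)$. We write $K^w$
for the graded kernel $K(Z,W)/(w(Z)w(W))$. It need not satisfy \eqref{kerlink}.

\subsection{Functions of higher order}\label{S:higher}

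Fix $k\ge1$ and point sets $\Omega^{(0)},\dots,\Omega^{(k)}$, each with an
arbitrary family of links. Fix also subspaces $\cE_j$ of unital $C^*$-algebras
$\cA_j$ $(1\le j\le k)$ and Hilbert spaces $\cU,\cY$. A \textbf{graded function
of order $k$} assigns to points $Z^j\in\Omega^{(j)}_{n_j}$ a $k$-linear map
\[
F(Z^0,\dots,Z^k)\colon\cE_1^{n_0\times n_1}\times\dots\times
\cE_k^{n_{k-1}\times n_k}\to\cL(\cU,\cY)^{n_0\times n_k}.
\]
It \textbf{respects links} if, for each $j$ and each link
$\alpha\colon Z^j\to\widetilde Z^j$,
\begin{multline}\label{highlink}
F(\dots,Z^j,\dots)(\dots,P_j\alpha,P_{j+1},\dots)\\
=F(\dots,\widetilde Z^j,\dots)(\dots,P_j,\alpha P_{j+1},\dots).
\end{multline}
For $j=0$ the left side is read as $\alpha F(Z^0,\dots)(P_1,\dots)$. For $j=k$
the right side is read as $F(\dots,\widetilde Z^k)(\dots,P_k)\alpha$. In the nc
case these are the nc functions of order $k$ of \cite[Chapter 3]{KVV}. A
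global/nc kernel is an example with $k=1$, $\Omega^{(0)}=\Omega$ and
$\Omega^{(1)}=\Omega^*$. Here $\Omega^*$ is the set $\Omega$ with each link
$\beta\colon W\to\widetilde W$ replaced by $\beta^*\colon\widetilde W\to W$.

Given lists $\bZ^j=(Z^j_s)$, the block map $F(\bZ^0,\dots,\bZ^k)$ sends
$(P_1,\dots,P_k)$ to the matrix whose $(s_0,s_k)$ block is
\[
\sum_{s_1,\dots,s_{k-1}}F(Z^0_{s_0},\dots,Z^k_{s_k})
\bigl((P_1)_{s_0s_1},\dots,(P_k)_{s_{k-1}s_k}\bigr).
\]
Let $\|F\|_{E^{(0)},\dots,E^{(k)}}$ be the supremum of the norms of these maps
over lists $\bZ^j$ in $E^{(j)}\subset\Omega^{(j)}$. We omit the subscript when
$E^{(j)}=\Omega^{(j)}$ for all $j$. Suppose that each $E^{(j)}$ is partitioned
into sets $D^{(j)}_N$. Sorting the lists accordingly splits a block map into
finitely many block maps applied to submatrices, so
\begin{equation}\label{subadd}
\|F\|_{E^{(0)},\dots,E^{(k)}}\le\sum_{N_0,\dots,N_k}
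\|F\|_{D^{(0)}_{N_0},\dots,D^{(k)}_{N_k}}.
\end{equation}
We call $F$ \textbf{countably bounded} if each $\Omega^{(j)}$ is an increasing
union of sets $E^{(j)}_N$ such that
$C_N:=\|F\|_{E^{(0)}_N,\dots,E^{(k)}_N}<\infty$ for all $N\ge1$. For weights
$w=(w_0,\dots,w_k)$, let $F^w$ be $F$ divided by $w_0(Z^0)\cdots w_k(Z^k)$.

\begin{lemma}\label{L:weights}
A graded function $F$ is countably bounded if and only if $\|F^w\|\le1$ for some
weights $w$. The weight $w_j$ can be chosen bounded on each $E^{(j)}_N$. For a
kernel one can take $w_0=w_1$.
\end{lemma}

\begin{proof}
Put $D^{(j)}_N=E^{(j)}_N\setminus E^{(j)}_{N-1}$, with $E^{(j)}_0=\emptyset$,
and let $w_j=2^N(1+C_N)$ on $D^{(j)}_N$. The norm of $F^w$ on
$D^{(0)}_{N_0},\dots,D^{(k)}_{N_k}$ is at most
\[
C_{\max_jN_j}\prod_j2^{-N_j}(1+C_{N_j})^{-1}\le\prod_j2^{-N_j}.
\]
Hence $\|F^w\|\le1$ by \eqref{subadd}. Conversely, a block map of $F$ is
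obtained from that of $F^w$ by inserting $k+1$ diagonal matrices of weights. So
if $\|F^w\|\le1$, the sets $E^{(j)}_N=\{w_j\le N\}$ give $C_N\le N^{k+1}$.
\end{proof}

\section{Global/noncommutative reproducing kernel \Krein\ spaces}\label{S:RKKS}

\subsection{Main result}

A \textbf{\Krein\ space} is a vector space $\cK$ with a Hermitian form
$[\cdot,\cdot]$ such that $[f,g]=\langle Jf,g\rangle$ for some Hilbert space
inner product on $\cK$ and some operator $J=J^*=J^{-1}$. Any such $J$ is called
a \textbf{fundamental symmetry}. We identify $\cL(\cA,\cY)^{n\times n}$ with
$\cL(\cA^n,\cY^n)$.

\begin{theorem}\label{T:main}
Let $\Omega$ be a point set as in Subsection \ref{S:sets}, and let $K$ be a
graded kernel on $\Omega$ with values in $\cL(\cA,\cL(\cY))_\nc$. The following
are equivalent.
\begin{enumerate}
\item $K$ is a countably bounded Hermitian global/nc kernel.

\item There is a \Krein\ space $\cK$ of global/nc functions
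$f\colon\Omega\to\cL(\cA,\cY)_\nc$ with these properties.
\begin{enumerate}
\item For $W\in\Omega_m$, $v\in\cA^{1\times m}$ and $y\in\cY^m$, the
\textbf{kernel element} $K_{W,v,y}$ given by
\[
K_{W,v,y}(Z)u=K(Z,W)(uv)y\qquad(Z\in\Omega_n,\ u\in\cA^n)
\]
lies in $\cK$.
\item $\langle f(W)(v^*),y\rangle=[f,K_{W,v,y}]$ for all $f\in\cK$.
\item For $a\in\cA$, the formula $(\sigma(a)f)(Z)u=f(Z)(ua)$ defines a map of
$\cK$ into itself. Some fundamental symmetry commutes with all $\sigma(a)$.
\end{enumerate}

\item There are a unital $*$-representation $\sigma$ of $\cA$ on a Hilbert space
$\cX$, an operator $J=J^*=J^{-1}$ on $\cX$ commuting with $\sigma(\cA)$, and a
global/nc function $H\colon\Omega\to\cL(\cX,\cY)_\nc$ such that
\begin{equation}\label{Kol}
K(Z,W)(P)=H(Z)\,\sigma(P)\,J\,H(W)^*.
\end{equation}

\item $K=K_+-K_-$ for two cp global/nc kernels $K_\pm$.
\end{enumerate}
Furthermore, for a Hermitian global/nc kernel $K$ and any weight $w$, the
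following are equivalent.
\begin{enumerate}
\item[$(1_w)$] $\|K^w\|_\Omega\le1$.
\item[$(3_w)$] Statement {\rm(3)} holds with $\|H(Z)\|\le w(Z)$ for all $Z$.
\item[$(4_w)$] Statement {\rm(4)} holds with
$\|(K_++K_-)(Z,Z)(1)\|\le w(Z)^2$ for all $Z$.
\end{enumerate}
In {\rm(3)} and $(3_w)$ the decomposition can be chosen \textbf{minimal},
meaning that the vectors $\sigma(v)H(W)^*y$ span a dense subspace of $\cX$. In a
minimal decomposition, $J=I$ if and only if $K$ is cp.
\end{theorem}

A cp kernel satisfies (4) trivially, so the last assertion recovers
\cite[Theorem 3.1]{BMV1}. Constant weights show that, when
$\|K\|_\Omega<\infty$,
\[
\|K\|_\Omega=\min\,\sup_Z\|H(Z)\|^2=\min\,\sup_Z\|(K_++K_-)(Z,Z)(1)\|,
\]
the minima being taken over the decompositions in (3) and (4). We prove the
theorem in Subsection \ref{S:proof}.

\subsection{Factorization of functions of arbitrary order}

We use the following theorem of Christensen--Sinclair \cite{CS} and
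Paulsen--Smith \cite{PS}; see also \cite[Chapter 17]{Paulsen}.

\begin{theorem}\label{T:CSPS}
Let $\cM_j$ be subspaces of unital $C^*$-algebras $\cB_j$, and let
$\Phi\colon\cM_1\times\dots\times\cM_k\to\cL(\cH_{k+1},\cH_0)$ be $k$-linear.
Suppose that
\[
\Bigl\|\Bigl[\sum_{r_1,\dots,r_{k-1}}
\Phi(x^1_{sr_1},x^2_{r_1r_2},\dots,x^k_{r_{k-1}t})\Bigr]_{s,t}\Bigr\|
\le\|x^1\|\cdots\|x^k\|
\]
for all $N$ and all $x^j\in\cM_j^{N\times N}$. Then there are unital
$*$-representations $\pi_j\colon\cB_j\to\cL(\cH_j)$ and contractions
$V_j\colon\cH_{j+1}\to\cH_j$ such that
$\Phi(x_1,\dots,x_k)=V_0\pi_1(x_1)V_1\cdots\pi_k(x_k)V_k$.
\end{theorem}

In the next result we set $\cX_0=\cY$ and $\cX_{k+1}=\cU$.

\begin{theorem}\label{T:factor}
Let $F$ be a graded function of order $k$ and let $w=(w_0,\dots,w_k)$ be
weights. The following are equivalent.
\begin{enumerate}
\item $F$ respects links and $\|F^w\|\le1$.
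\item There are unital $*$-representations $\sigma_j\colon\cA_j\to\cL(\cX_j)$
and graded functions $H_j\colon\Omega^{(j)}\to\cL(\cX_{j+1},\cX_j)_\nc$ which
respect links, such that $\|H_j(Z)\|\le w_j(Z)$ and
\begin{multline}\label{product}
F(Z^0,\dots,Z^k)(P_1,\dots,P_k)\\
=H_0(Z^0)\sigma_1(P_1)H_1(Z^1)\cdots\sigma_k(P_k)H_k(Z^k).
\end{multline}
\end{enumerate}
In particular, $F$ is such a product of functions respecting links if and only
if it respects links and is countably bounded.
\end{theorem}

\begin{proof}
Assume (2). Then \eqref{highlink} follows from
$\alpha H_j(Z^j)=H_j(\widetilde Z^j)\alpha$. A block map of $F^w$ is given by
\eqref{product} with $H_j(Z^j)$ replaced by the contraction
$\bigoplus_sH_j(Z^j_s)/w_j(Z^j_s)$. This proves (1). The final assertion follows
from the equivalence and Lemma \ref{L:weights}. It remains to deduce (2) from
(1).

\smallskip
\textbf{Step 1: graded factors.} For each $j$ and $Z\in\Omega^{(j)}_n$ take a
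set $I_{j,Z}$ with $n$ elements. Put $I_j=\amalg_ZI_{j,Z}$ and
$I=\amalg_jI_j$. Let $\cB_j=\cL(\ell^2(I))\otimes_{\min}\cA_j$. Let
$\cM_j\subset\cB_j$ consist of the finitely supported matrices over $\cE_j$ with
support in $I_{j-1}\times I_j$. Define
\[
\Phi\colon\cM_1\times\dots\times\cM_k\to
\cL(\ell^2(I)\otimes\cU,\ell^2(I)\otimes\cY)
\]
to be the block map of $F^w$ for any repetition-free lists which cover the
supports of the arguments. The $N$-th amplification of $\Phi$ is the block map
for the same lists repeated $N$ times. Thus Theorem \ref{T:CSPS} applies and
gives $\pi_j$ and $V_j$.

Let $e_{il}$ be the matrix units, and fix $o\in I$. For $1\le j\le k$ put
$\cX_j=\pi_j(e_{oo}\otimes1)\cH_j$ and
$\sigma_j(a)=\pi_j(e_{oo}\otimes a)|_{\cX_j}$. Then $\sigma_j$ is a unital
$*$-representation. The formula $U_j(e_i\otimes x)=\pi_j(e_{io}\otimes1)x$
defines an isometry $U_j\colon\ell^2(I)\otimes\cX_j\to\cH_j$, and
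\[
\pi_j(e_{il}\otimes a)=U_j\bigl(e_{il}\otimes\sigma_j(a)\bigr)U_j^*.
\]
Let $U_0$ and $U_{k+1}$ be identity operators and put $V_j'=U_j^*V_jU_{j+1}$.
Then
\[
\Phi(P_1,\dots,P_k)=V_0'\sigma_1(P_1)V_1'\cdots\sigma_k(P_k)V_k'.
\]
Define $H_j(Z)$ to be $w_j(Z)$ times the $I_{j,Z}\times I_{j,Z}$ block of
$V_j'$, so that $\|H_j(Z)\|\le w_j(Z)$. Take each $P_j$ supported in
$I_{j-1,Z^{j-1}}\times I_{j,Z^j}$ and read off the $I_{0,Z^0}\times I_{k,Z^k}$
block. This gives \eqref{product}.

\smallskip
\textbf{Step 2: restoring the links.} Fix $j$. We shall replace $H_j$ by a
compression which respects links, without changing the other factors or the
product. Doing this for $j=0,\dots,k$ in turn completes the proof.

A \emph{left tail of width $n$} is an operator
\[
\lambda=H_0(Z^0)\sigma_1(P_1)\cdots H_{j-1}(Z^{j-1})\sigma_j(P_j)
\]
in which $P_j$ has $n$ columns. A \emph{right tail of width $n$} is an operator
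\[
\rho=\sigma_{j+1}(P_{j+1})H_{j+1}(Z^{j+1})\cdots\sigma_k(P_k)H_k(Z^k)
\]
in which $P_{j+1}$ has $n$ rows. For $j=0$ the only left tail of width $n$ is
$I_{\cY^n}$, and for $j=k$ the only right tail is $I_{\cU^n}$.

Let $R$ be the orthogonal projection of $\cX_{j+1}$ onto the closed span of the
ranges of the right tails of width $1$. Then the ranges of the right tails of
width $n$ have closed span $(R\cX_{j+1})^n$. This is trivial for $j=k$. For
$j<k$, each component of a tail of width $n$ is a tail of width $1$, and a tail
of width $1$ can be placed in any component by adding zero rows to $P_{j+1}$.
In the same way there is an orthogonal projection $Q$ on $\cX_j$ such that the
ranges of the adjoints of the left tails of width $n$ have closed span
$(Q\cX_j)^n$.

Put $H_j'(Z)=QH_j(Z)R$. Then $\|H_j'(Z)\|\le w_j(Z)$. Since $\lambda Q=\lambda$
and $R\rho=\rho$, the product \eqref{product} is unchanged. Let
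$\alpha\colon Z\to\widetilde Z$ be a link in $\Omega^{(j)}$, with $Z$ of size
$n$ and $\widetilde Z$ of size $\widetilde n$. By \eqref{highlink} and
\eqref{product},
\[
\lambda\bigl(\alpha H_j(Z)-H_j(\widetilde Z)\alpha\bigr)\rho=0
\]
for all left tails of width $\widetilde n$ and all right tails of width $n$.
Therefore $Q\bigl(\alpha H_j(Z)-H_j(\widetilde Z)\alpha\bigr)R=0$. As $\alpha$
commutes with the diagonal actions of $Q$ and $R$, this says that
$\alpha H_j'(Z)=H_j'(\widetilde Z)\alpha$.
\end{proof}

A function $H_1$ respects the links of $\Omega^*$ exactly when $G(W)=H_1(W)^*$
respects those of $\Omega$. So the case $k=1$ contains the following statement.

\begin{corollary}\label{C:factor}
Let $\cE$ be a subspace of $\cA$, let $K$ be a global/nc kernel with values in
$\cL(\cE,\cL(\cY))_\nc$, and let $w$ be a weight. Then $\|K^w\|_\Omega\le1$ if
and only if
\begin{equation}\label{HG}
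K(Z,W)(P)=H(Z)\sigma(P)G(W)^*
\end{equation}
for a unital $*$-representation $\sigma$ of $\cA$ and global/nc functions $H,G$
with $\|H(Z)\|,\|G(Z)\|\le w(Z)$. In that case \eqref{HG} extends $K$ from $\cE$
to $\cA$ with the same bound.
\end{corollary}

\subsection{Proof of the main result}\label{S:proof}

We first prove $(1_w)\Rightarrow(3_w)\Rightarrow(4_w)\Rightarrow(1_w)$. Each of
(1), (3), (4) implies its weighted form for some $w$, by Lemma \ref{L:weights}
in the case of (1). So this also gives the equivalence of (1), (3) and (4). We
then prove (3) $\Leftrightarrow$ (2).

\begin{proof}[Proof of $(1_w)\Rightarrow(3_w)$, with minimality]
Corollary \ref{C:factor} gives $K=H_0\sigma_0(\cdot)G_0^*$, with state space
$\cX_0$ and with $H_0,G_0$ bounded by $w$. Since $K$ is Hermitian, also
$K=G_0\sigma_0(\cdot)H_0^*$. On $\cX_0\oplus\cX_0$ put
\[
\sigma_1=\sigma_0\oplus\sigma_0,\qquad
J_1=\begin{bmatrix}0&I\\I&0\end{bmatrix},\qquad
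H_1=\tfrac1{\sqrt2}\begin{bmatrix}H_0&G_0\end{bmatrix}.
\]
Averaging the two formulas gives $K=H_1\sigma_1(\cdot)J_1H_1^*$, and
$\|H_1(Z)\|\le w(Z)$.

Let $\cM$ be the closed span of the vectors $\sigma_1(v)H_1(W)^*y$. It reduces
$\sigma_1$, and $\cM^m$ contains the range of $H_1(W)^*$ for $W\in\Omega_m$. The
operator $T=P_\cM J_1|_\cM$ is a selfadjoint contraction commuting with
$\sigma_1(\cA)|_\cM$, and $K=H_1\sigma_1(\cdot)TH_1^*$. Define
\[
\cX=\overline{\operatorname{Ran}}\,T,\quad\sigma=\sigma_1|_\cX,\quad
J=(\operatorname{sgn}T)|_\cX,\quad H(Z)=H_1(Z)|T|^{1/2}\big|_{\cX^n}.
\]
Then $(3_w)$ holds. We have
$\sigma(v)H(W)^*y=|T|^{1/2}\sigma_1(v)H_1(W)^*y$, and $|T|^{1/2}\cM$ is dense in
$\cX$. Hence the decomposition is minimal.

In any minimal decomposition the vectors $x=\sum_s\sigma(v_s)H(W_s)^*y_s$ are
dense, and
\[
\langle Jx,x\rangle=\sum_{s,t}\langle K(W_s,W_t)(v_s^*v_t)y_t,y_s\rangle.
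\]
If $K$ is cp, this is nonnegative, so $J=I$. Conversely, if $J=I$, then the
block maps $K(\bZ,\bZ)$ are positive by \eqref{Kol}.
\end{proof}

\begin{proof}[Proof of $(3_w)\Rightarrow(4_w)$]
Put $H_\pm(Z)=H(Z)(I\pm J)/2$ and $K_\pm=H_\pm\sigma(\cdot)H_\pm^*$. These are
cp global/nc kernels with difference $K$, and
$(K_++K_-)(Z,Z)(1)=H(Z)H(Z)^*$.
\end{proof}

\begin{proof}[Proof of $(4_w)\Rightarrow(1_w)$]
Fix a list $\bZ$. The maps $\varphi_\pm=K_\pm^w(\bZ,\bZ)$ are cp, and
$(\varphi_++\varphi_-)(1)$ is block diagonal of norm at most $1$. Stinespring's
theorem gives $\varphi_\pm=V_\pm\pi_\pm(\cdot)V_\pm^*$. Thus
\[
K^w(\bZ,\bZ)=\begin{bmatrix}V_+&-V_-\end{bmatrix}
(\pi_+\oplus\pi_-)(\cdot)\begin{bmatrix}V_+&V_-\end{bmatrix}^*,
\]
and both rows are contractions. This map is therefore contractive, and it
preserves adjoints. Any $K^w(\bZ,\bW)$ is a corner of the corresponding map for
the concatenation of $\bZ$ and $\bW$. So $\|K^w\|_\Omega\le1$. We have also
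shown that (4) forces $K$ to be Hermitian.
\end{proof}

\begin{proof}[Proof of (3) $\Rightarrow$ (2)]
By the implications already proved, we may assume that \eqref{Kol} is minimal.
For $x\in\cX$ define $f_x(Z)u=H(Z)\sigma(u)x$. This is a global/nc function
because $H$ is one. We have
\begin{equation}\label{fx}
\langle f_x(W)(v^*),y\rangle=\langle x,\sigma(v)H(W)^*y\rangle,
\end{equation}
so $x\mapsto f_x$ is injective. Its range $\cK$ is a \Krein\ space under
$[f_x,f_{x'}]=\langle Jx,x'\rangle$. By \eqref{Kol}, $K_{W,v,y}=f_x$ for
$x=J\sigma(v)H(W)^*y$. This gives (a), and then \eqref{fx} gives (b). Finally,
$f_x(Z)(ua)=f_{\sigma(a)x}(Z)u$. So the action in (c) preserves $\cK$ and
commutes with the fundamental symmetry $f_x\mapsto f_{Jx}$.
\end{proof}

\begin{proof}[Proof of (2) $\Rightarrow$ (3)]
For now let $J$ be any fundamental symmetry, and let $\cX$ be $\cK$ with the
inner product $\langle f,g\rangle=[Jf,g]$. By (b), the kernel elements span a
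dense subspace, and point evaluations are weakly continuous. Hence each
$\sigma(a)$ is closed, and so bounded. The map $\sigma$ is a unital
homomorphism, and $\sigma(a)K_{W,v,y}=K_{W,av,y}$. By (b),
\[
[\sigma(a)f,K_{W,v,y}]=\langle f(W)(v^*a),y\rangle=[f,\sigma(a^*)K_{W,v,y}].
\]
It follows that $\sigma(a^*)=J\sigma(a)^*J$.

Let $e_1,\dots,e_n$ be the standard columns in $\cA^n$. For $Z\in\Omega_n$
define $H(Z)\colon\cX^n\to\cY^n$ by $H(Z)(f_i)_i=\sum_if_i(Z)e_i$. By (b),
$H(Z)$ has the everywhere defined adjoint $y\mapsto(JK_{Z,e_i^*,y})_i$, so it is
bounded. For a link $\alpha\colon Z\to\widetilde Z$ and $f=(f_i)_i$,
\[
\alpha H(Z)f=\sum_if_i(\widetilde Z)(\alpha e_i)=H(\widetilde Z)(\alpha f),
\]
so $H$ is a global/nc function. If $P$ has rows $P_i$, then
$\sigma(P)JH(W)^*y=(K_{W,P_i,y})_i$. Hence
\[
H(Z)\sigma(P)JH(W)^*y=\sum_iK(Z,W)(e_iP_i)y=K(Z,W)(P)y.
\]
Thus \eqref{Kol} holds. If now $J$ is chosen as in (c), then $\sigma$ is a
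$*$-representation commuting with $J$, and (3) follows. This completes the proof
of Theorem \ref{T:main}.
\end{proof}

\subsection{Consequences and special cases}

Applying Theorem \ref{T:main} to real and imaginary parts, and using Corollary
\ref{C:factor}, we obtain the solution of Problem A of \cite{BMV3}.

\begin{corollary}\label{C:A}
For a global/nc kernel $K$ with values in $\cL(\cA,\cL(\cY))_\nc$, the following
are equivalent: $K$ is countably bounded; $K$ has a factorization \eqref{HG};
$K=K_1-K_2+i(K_3-K_4)$ for cp global/nc kernels $K_1,\dots,K_4$.
\end{corollary}

\begin{remark}
Statements (1), (3), (4) and their weighted forms remain equivalent when $K$ is
defined only on an operator system $\cE\subset\cA$. For
$(1_w)\Rightarrow(3_w)$, apply the theorem to the real part of the extension in
Corollary \ref{C:factor}. For $(4_w)\Rightarrow(1_w)$, apply Arveson's extension
theorem to $\varphi_\pm$ before Stinespring's theorem.
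\end{remark}

The second sentence of (2c) is vacuous in the classical case $\cA=\bbC$. Whether
it is needed in general is exactly Kadison's similarity problem. Recall that a
bounded unital homomorphism $\cA\to\cL(\cH)$ is similar to a $*$-homomorphism if
and only if it is completely bounded \cite{Haagerup}.

\begin{proposition}\label{P:Kadison}
Fix $\cA$. Theorem \ref{T:main} remains true for all $\Omega$ and $\cY$ after
deleting the second sentence of {\rm(2c)} if and only if every bounded unital
homomorphism of $\cA$ into an algebra $\cL(\cH)$ is completely bounded.
\end{proposition}

\begin{proof}
Suppose that $\cA$ has the stated property and that the weakened form of (2)
holds. The proof of (2) $\Rightarrow$ (3) still gives \eqref{Kol}, with a unital
homomorphism $\sigma$ satisfying $\sigma(a^*)=J\sigma(a)^*J$. Hence $K$ is a
Hermitian global/nc kernel. The map $\sigma\colon\cA\to\cL(\cX)$ has closed
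graph, since $a_r\to0$ implies $f(Z)(ua_r)\to0$. It is thus bounded, and so
completely bounded. With $w=1+\|H(\cdot)\|$ we get
$\|K^w\|_\Omega\le\|\sigma\|_\cb$, and (1) follows.

Conversely, let $\pi\colon\cA\to\cL(\cH)$ be a bounded unital homomorphism. On
$\cY=\cH\oplus\cH$ put $\rho(a)=\pi(a)\oplus\pi(a^*)^*$, and let $J$ interchange
the summands. Then $\rho(a^*)=J\rho(a)^*J$. Let $\Omega=\{0\}\subset\bbC$ and
$K(0,0)(a)=\rho(a)J$. The functions $f_x(0)u=\rho(u)x$, $x\in\cY$, form a
\Krein\ space under $[f_x,f_{x'}]=\langle Jx,x'\rangle$. It satisfies the
weakened form of (2), with $K_{0,v,y}=f_{\rho(v)Jy}$ and
$\sigma(a)f_x=f_{\rho(a)x}$. If (1) follows, then $\rho$, and hence $\pi$, is
completely bounded.
\end{proof}

\begin{remark}
A positive solution of Kadison's problem for all unital $C^*$-algebras is
announced in the preprint \cite{OpenAI}. Granting that result, (2c) may always
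be reduced to invariance of $\cK$ under the action of $\cA$. Nothing else in
this paper depends on \cite{OpenAI}.
\end{remark}

\section{Automatic decomposition}\label{S:auto}

We now ask when countable boundedness comes for free. We work in the nc case.
Given a nc kernel $K$, a point $W\in\Omega_m$, and $v\in\cA^{1\times m}$,
$y\in\cY^m$, $y'\in\cY$, the formula
\begin{equation}\label{slice}
h(Z)c=(I_n\otimes y'^*)\,K(Z,W)(cv)\,y\qquad(Z\in\Omega_n,\ c\in\bbC^n)
\end{equation}
defines a scalar nc function $h\colon\Omega\to\bbC_\nc$, by \eqref{kerlink}.
Here $y'^*$ is the functional $\langle\cdot,y'\rangle$. Every
$P\in\cA^{n\times m}$ is a sum of matrices $cv$, so these functions determine
$K$.

\subsection{Countably determined sets}

We call $\Omega\subset\cV_\nc$ \textbf{countably determined} if it has a
countable subset $\Omega^\circ$ such that every scalar nc function on $\Omega$
vanishing on $\Omega^\circ$ is zero. Examples are countable sets, and the sets
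obtained from them by taking direct sums, similarities and restrictions to
invariant subspaces.

\begin{theorem}\label{T:count}
For $\Omega\subset\cV_\nc$ the following are equivalent.
\begin{enumerate}
\item $\Omega$ is countably determined.
\item For all $\cA$ and $\cY$, every nc kernel on $\Omega$ whose values $K(Z,W)$
are completely bounded is a linear combination of cp nc kernels.
\item For $\cA=\cY=\bbC$, every Hermitian nc kernel on $\Omega$ is a difference
of cp nc kernels.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cT$ be the vector space of scalar nc functions on $\Omega$. Let
$\varepsilon_{ij}(Z)$ be the functional $h\mapsto h(Z)_{ij}$ on $\cT$, and let
$\cC$ be the linear span of all these functionals. Then
$\varepsilon(Z)=[\varepsilon_{ij}(Z)]$ is a $\cC$-valued nc function. Applying
any linear functional on $\cC$ to its entries gives an element of $\cT$. It
follows that a subset $\Omega^\circ$ determines the elements of $\cT$ if and
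only if the entries $\varepsilon_{ij}(Z)$, $Z\in\Omega^\circ$, span $\cC$. Thus
(1) says that $\cC$ has at most countable dimension.

(1) $\Rightarrow$ (2). Write $\Omega^\circ=\{X_1,X_2,\dots\}$. For each
$Z\in\Omega$ there are finitely many scalar matrices $a_r,b_r$ and indices $t_r$
such that
\begin{equation}\label{reproduce}
h(Z)=\sum_ra_r\,h(X_{t_r})\,b_r\qquad\text{for all }h\in\cT.
\end{equation}
Let $E_N$ be the set of $Z$ for which this holds with all $t_r\le N$, and with
the row $a=[a_r]$ and the column $b=[b_r]$ of norm at most $N$. These sets
increase to $\Omega$. Applying \eqref{reproduce} to the functions \eqref{slice}
gives
\[
K(Z,W)(P)=\sum_ra_r\,K(X_{t_r},W)(b_rP).
\]
The same identity for $K^*$ handles the second variable. Hence, for lists
$\bZ,\bW$ in $E_N$,
\[
K(\bZ,\bW)(P)=A\,K(\bZ',\bW')(BPB'^*)\,A'^*.
\]
Here $\bZ',\bW'$ are lists in $\{X_1,\dots,X_N\}$, and $A,B,A',B'$ are direct
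sums of the rows $a$ or the columns $b$, so they have norm at most $N$. By
\eqref{subadd},
\[
\|K\|_{E_N}\le N^4\sum_{s,t\le N}\|K(X_s,X_t)\|_\cb<\infty.
\]
Now apply Corollary \ref{C:A}.

(2) $\Rightarrow$ (3). When $\cA=\bbC$, the values of $K$ are completely
bounded, because
\begin{equation}\label{cbauto}
\|K(Z,W)\|_\cb\le\sum_{i,j}\|K(Z,W)(e_{ij})\|.
\end{equation}
Taking real parts in (2) gives (3).

(3) $\Rightarrow$ (1). We use a standard construction on the first uncountable
ordinal $\omega_1$. Choose a linear basis of $\cC$ consisting of entries
$\varepsilon_{ij}(Z)$, and suppose that it is uncountable. Pick distinct basis
elements $\epsilon_\xi$ $(\xi<\omega_1)$, with $\epsilon_\xi$ an entry of
$\varepsilon(Z_\xi)$. For each $\eta<\omega_1$ choose an injection
$\iota_\eta\colon\{\xi\colon\xi<\eta\}\to\mathbb N$. Define a Hermitian form $B$
on $\cC$ by
$B(\epsilon_\xi,\epsilon_\eta)=B(\epsilon_\eta,\epsilon_\xi)=\iota_\eta(\xi)$
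for $\xi<\eta$, and $B=0$ on all other pairs of basis elements. Since
$\varepsilon$ is a nc function,
\[
K(Z,W)(P)_{il}=\sum_{j,q}P_{jq}\,
B\bigl(\varepsilon_{ij}(Z),\varepsilon_{lq}(W)\bigr)
\]
is a Hermitian nc kernel. Taking $P$ to be a matrix unit shows that
$\|K(Z_\xi,Z_\eta)\|\ge\iota_\eta(\xi)$ for $\xi<\eta$.

If $\Omega=\bigcup_NE_N$, then some $E_N$ contains $Z_\xi$ for uncountably many
$\xi$. One of these indices $\eta$ exceeds infinitely many of the others, so
$\|K\|_{E_N}=\infty$. By Theorem \ref{T:main}, (3) fails.
\end{proof}

\begin{remark}
Complete boundedness of the values is necessary for any decomposition. So on a
finite set the result of \cite{BMV3} holds without admissibility. The kernel
domination theorem of \cite{BMV3} (their Problem C) assumes that two kernels
with $\cA=\bbC$ are decomposable on all finite subsets. By Theorem \ref{T:count}
and \eqref{cbauto}, that assumption is always satisfied.
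\end{remark}

\subsection{Smoothness properties}

We use the fact that a locally bounded nc function on a nc subset of
$\bbC^d_\nc$ which is open at each level is holomorphic at each level
\cite[Theorems 7.2 and 7.4]{KVV}.

\begin{theorem}\label{T:open}
Let $\Omega\subset\bbC^d_\nc$ be a nc set with each $\Omega_n$ open, and let $K$
be a nc kernel on $\Omega$ with values in $\cL(\cA,\cL(\cY))_\nc$. The following
are equivalent.
\begin{enumerate}
\item $\|K(Z,W)\|_\cb$ is locally bounded on each $\Omega_n\times\Omega_m$.
\item $K$ has a factorization \eqref{HG} with holomorphic nc functions $H,G$.
\end{enumerate}
If these hold and $K$ is Hermitian, then all the statements of Theorem
\ref{T:main} hold, with $H$ holomorphic.
\end{theorem}

For $\cA=\bbC$, by \eqref{cbauto}, condition (1) is simply the $P$-local
boundedness of \cite{BMV1}: $K(Z,W)(P)$ is locally bounded for each fixed $P$.

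\begin{proof}
Clearly (2) implies (1). Assume (1). The functions \eqref{slice} for $K$ and
$K^*$ are locally bounded, hence holomorphic. So $K(Z,W)(P)$ is weakly
holomorphic in $Z$ and weakly antiholomorphic in $W$.

Cover $\Omega$ by countably many open polydisks
$\Delta_1,\Delta_2,\dots$, each at a single level, such that the closed
concentric polydisks of twice the radius lie in $\Omega$. Fix
$\Delta_p\subset\Omega_n$ and $\Delta_q\subset\Omega_m$. Let $\Gamma_p,\Gamma_q$
be the distinguished boundaries of the doubled polydisks, with normalized Haar
measure. For $Z\in\Delta_p$ and $W\in\Delta_q$, Cauchy's formula gives, in the
weak operator topology,
\[
K(Z,W)(P)=\int_{\Gamma_p}\int_{\Gamma_q}c_p(Z,\zeta)\,K(\zeta,\omega)(P)\,
\overline{c_q(W,\omega)}\,d\omega\,d\zeta.
\]
The scalar Cauchy kernels satisfy $|c_p|\le2^{dn^2}$ and $|c_q|\le2^{dm^2}$. For
lists $\bZ$ in $\Delta_p$ and $\bW$ in $\Delta_q$, it follows that
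$K(\bZ,\bW)([P_{st}])$ is the average of the matrices
\[
\operatorname{diag}\bigl(c_p(Z_s,\zeta)\bigr)\,
\bigl[K(\zeta,\omega)(P_{st})\bigr]\,
\operatorname{diag}\bigl(c_q(W_t,\omega)\bigr)^*.
\]
Therefore
\[
\|K\|_{\Delta_p,\Delta_q}\le2^{d(n^2+m^2)}
\sup_{\Gamma_p\times\Gamma_q}\|K(\zeta,\omega)\|_\cb<\infty.
\]
By \eqref{subadd}, $\|K\|_{E_N}<\infty$ for
$E_N=\Delta_1\cup\dots\cup\Delta_N$. Lemma \ref{L:weights} gives a locally
bounded weight $w$ with $\|K^w\|_\Omega\le1$. The factors provided by Corollary
\ref{C:factor} and by Theorem \ref{T:main} are bounded by $w$, so they are
holomorphic.
\end{proof}

We end by showing that Theorem \ref{T:open} cannot be improved in either of two
natural directions. Let $\cV$ be a complete operator space. The \textbf{uniform
ball} about $Z_0\in\cV_\nc$ is
\[
B(Z_0,r)=\{Z_0^{\oplus N}+D\colon N\ge1,\ \|D\|<r\}.
\]
A nc function on $\cV_\nc$ is \textbf{uniformly analytic} if it is bounded on
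some uniform ball about each point. We call a nc kernel $K$ uniformly analytic
if, for all $Z_0,W_0$, the norm $\|K(Z,W)\|$ is bounded on
$B(Z_0,r)\times B(W_0,r)$ for some $r>0$. This implies that $\|K(Z,W)\|_\cb$ is
locally bounded. In both theorems below, $\cA=\cY=\bbC$.

\begin{theorem}\label{T:infdim}
Let $\cV$ be an infinite-dimensional complete operator space and let
$U\subset\cV$ be nonempty and open. There is a uniformly analytic Hermitian nc
kernel on $\cV_\nc$ whose restriction to $U$ is not a difference of cp kernels.
\end{theorem}

\begin{proof}
By the Josefson--Nissenzweig theorem \cite[Chapter XII]{Diestel}, there are
functionals $\phi_n\in\cV^*$ of norm $1$ with $\phi_n(z)\to0$ for every
$z\in\cV$. We use a lacunary form of the classical construction of an entire
function which is unbounded on a ball (see \cite{Dineen}). Put
\[
F(Z)=\sum_{n\ge1}\phi_n(Z)^{2^n},
\]
where $\phi_n$ is applied entrywise. Functionals of norm $1$ are complete
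contractions, and $\phi_n(Z_0)\to0$ for each $Z_0$. So for each $\epsilon>0$,
\begin{equation}\label{small1}
\|\phi_n(Z)\|\le\epsilon\quad\text{on }B(Z_0,\epsilon/2)
\text{ for all large }n.
\end{equation}
Hence $F$ is a uniformly analytic nc function, and it is continuous on $\cV$.

We claim that $F$ is unbounded on every ball in $\cV$ of radius $\rho>1$.
Suppose that $|F|\le M$ on such a ball, with center $a$. Take $n$ so large that
$|\phi_m(a)|\le1/16$ for all $m>n$. Choose $v$ with $\|v\|\le1$ and
$|\phi_n(v)|^{2^n}\ge1/2$. The coefficient of $t^{2^n}$ in $F(a+tv)$ is
\[
\phi_n(v)^{2^n}+\sum_{m>n}\binom{2^m}{2^n}\phi_m(a)^{2^m-2^n}\phi_m(v)^{2^n}.
\]
The $m$-th term of the sum has modulus at most
$2^{2^m}16^{-2^{m-1}}=2^{-2^m}$, so the coefficient has modulus at least $3/8$.
Cauchy's estimate bounds it by $M\rho^{-2^n}$. This is a contradiction for large
$n$, and the claim follows.

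Choose $c>0$ so that $cU$ contains a ball of radius $2$. Then $g(W)=F(cW)$ is
uniformly analytic and unbounded on $U$. By \eqref{small1},
\[
K(Z,W)(P)=\sum_{n\ge1}\phi_n(Z)^{2^n}\,P\,\bigl(g(W)^*\bigr)^{2^n}
\]
is a uniformly analytic nc kernel. At level one,
$K(z,w)(1)=F\bigl(\overline{g(w)}\,z\bigr)$.

Suppose that $U$ is an increasing union of sets $E_N$ with
$\|K\|_{E_N}<\infty$. By Baire's theorem, the closure of some $E_N$ contains a
ball, of radius $r$ say. For each $w\in U$, the continuous function
$K(\cdot,w)(1)$ is bounded on $E_N$, and hence on that ball. Thus $F$ is bounded
on a ball of radius $r|g(w)|$ whenever $g(w)\ne0$. As $g$ is unbounded on $U$,
this contradicts the claim. So one of $\operatorname{Re}K$,
$\operatorname{Im}K$ is not countably bounded on $U$, and Theorem \ref{T:main}
applies.
\end{proof}

On $\bbC^d_\nc$ we use the norm $\|Z\|=\max_i\|Z_i\|$. The next construction
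relies on polynomial identities, which were used to produce wild entire nc
functions by Voiculescu \cite[Section 17]{Voiculescu}.

\begin{theorem}\label{T:unif}
For $d\ge2$ there is a uniformly analytic Hermitian nc kernel on $\bbC^d_\nc$
which is not a difference of uniformly analytic cp nc kernels.
\end{theorem}

\begin{proof}
For $j\ge1$, antisymmetrize the product of the $j^2+1$ monomials $x_1x_2^i$,
$0\le i\le j^2$. The result is a nonzero homogeneous polynomial $s_j$, of degree
$d_j$ say. It vanishes on $j\times j$ matrices, since these form a space of
dimension $j^2$. Normalize $s_j$ so that the moduli of its coefficients sum to
$1$, and put
\[
f_n=\prod_{j=1}^ns_j^{m_{j,n}},\qquad
m_{j,n}=\bigl\lfloor n/(2^jd_j)\bigr\rfloor.
\]
Then $f_n$ is homogeneous of degree at most $n$. The moduli of its coefficients
again sum to $1$, so one of them is at least $2^{-n}$. Let $L_1,L_2$ be the left
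creation operators, compressed to the span of the words of length at most $n$.
Evaluate $f_n$ at $\frac r2(L_1,L_2,0,\dots,0)$ and apply the result to the
empty word. This gives
\begin{equation}\label{large}
\sup_{Z\in B(0,r)}\|f_n(Z)\|\ge(r/4)^n\qquad(0<r\le1).
\end{equation}

Now let $Z_0$ have size $j$, put $R=\|Z_0\|+1$, and let $Z\in B(Z_0,\delta)$
with $\delta<1/d_j$. Then $\|s_i(Z)\|\le R^{d_i}$ for all $i$. Since $s_j$
vanishes at $Z_0^{\oplus N}$, telescoping each monomial gives
$\|s_j(Z)\|\le d_j\delta R^{d_j}$. Hence $\|f_n(Z)\|\le R^n$ for all $n$, and
for all large $n$,
\[
\|f_n(Z)\|\le R^n(d_j\delta)^{m_{j,n}}
\le\bigl(R\,(d_j\delta)^{1/(2^{j+1}d_j)}\bigr)^n.
\]
The quantity in parentheses tends to $0$ with $\delta$. It follows that
\[
K(Z,W)(P)=\sum_{n\ge1}f_n(Z)\,P\,(W_1^*)^n
\]
is a uniformly analytic nc kernel, where $W_1$ is the first coordinate of $W$.

Suppose that $K$ is a linear combination of uniformly analytic cp nc kernels.
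Their Kolmogorov decompositions give $\|K(Z,W)\|\le\theta(Z)\theta(W)$, where
$\theta$ is bounded on some uniform ball about each point. In particular
$\theta$ is bounded on some $B(0,r)$ with $r\le1$. By compactness it is also
bounded on the circle of level-one points $W=(w,0,\dots,0)$ with $|w|=8/r$. Thus
there is a constant $C$ such that
\[
\Bigl\|\sum_nf_n(Z)\,\overline w^{\,n}\Bigr\|\le C
\qquad\bigl(Z\in B(0,r),\ |w|=8/r\bigr).
\]
Cauchy's estimate gives $\|f_n(Z)\|\le C(r/8)^n$ on $B(0,r)$, contradicting
\eqref{large}. So one of $\operatorname{Re}K$, $\operatorname{Im}K$ is the
required kernel.
\end{proof}

By Theorem \ref{T:open}, this kernel does have a Kolmogorov decomposition
\eqref{Kol} with $H$ entire at every level. What fails is a bound for $H$ near
each point that is independent of the level.

\begin{thebibliography}{99}

\bibitem{Alpay} D.~Alpay, \emph{Some remarks on reproducing kernel \Krein\
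spaces}, Rocky Mountain J. Math. \textbf{21} (1991), 1189--1205.

\bibitem{Aron} N.~Aronszajn, \emph{Theory of reproducing kernels}, Trans. Amer.
Math. Soc. \textbf{68} (1950), 337--404.

\bibitem{BMV1} J.A.~Ball, G.~Marx and V.~Vinnikov, \emph{Noncommutative
reproducing kernel Hilbert spaces}, J. Funct. Anal. \textbf{271} (2016),
1844--1920; arXiv:1602.00760.

\bibitem{BMV3} J.A.~Ball, G.~Marx and V.~Vinnikov, \emph{Free noncommutative
hereditary kernels: Jordan decomposition, Arveson extension, kernel domination},
Doc. Math. \textbf{27} (2022); arXiv:2202.01298.

\bibitem{BMS} S.~Barik, P.S.~Muhly and B.~Solel, \emph{Algebras, kernels and
correspondences}, arXiv:2611.07700.

\bibitem{BBLS} S.D.~Barreto, B.V.R.~Bhat, V.~Liebscher and M.~Skeide, \emph{Type
I product systems of Hilbert modules}, J. Funct. Anal. \textbf{212} (2004),
121--181.

\bibitem{BDT} T.~Bhattacharyya, M.A.~Dritschel and C.S.~Todd, \emph{Completely
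bounded kernels}, Acta Sci. Math. (Szeged) \textbf{79} (2013); arXiv:1001.3590.

\bibitem{CS} E.~Christensen and A.M.~Sinclair, \emph{Representations of
completely bounded multilinear operators}, J. Funct. Anal. \textbf{72} (1987),
151--181.

\bibitem{CG} T.~Constantinescu and A.~Gheondea, \emph{On L.~Schwartz's
boundedness condition for kernels}, Positivity \textbf{10} (2006);
arXiv:math/0212218.

\bibitem{Diestel} J.~Diestel, \emph{Sequences and Series in Banach Spaces},
Springer, 1984.

\bibitem{Dineen} S.~Dineen, \emph{Complex Analysis on Infinite Dimensional
Spaces}, Springer, 1999.

\bibitem{Haagerup} U.~Haagerup, \emph{Solution of the similarity problem for
cyclic representations of $C^*$-algebras}, Ann. of Math. \textbf{118} (1983),
215--240.

\bibitem{JTT} K.~Juschenko, I.G.~Todorov and L.~Turowska, \emph{Multidimensional
operator multipliers}, Trans. Amer. Math. Soc. \textbf{361} (2009);
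arXiv:math/0701645.

\bibitem{KVV} D.S.~Kaliuzhnyi-Verbovetskyi and V.~Vinnikov, \emph{Foundations of
Free Noncommutative Function Theory}, Math. Surveys Monogr. \textbf{199}, Amer.
Math. Soc., 2014.

\bibitem{MTT} A.~McKee, I.G.~Todorov and L.~Turowska, \emph{Herz--Schur
multipliers of dynamical systems}, Adv. Math. \textbf{331} (2018);
arXiv:1608.01092.

\bibitem{OpenAI} OpenAI, \emph{Kadison's similarity theorem through uniform
derivation estimates}, preprint, September 2026, github.com/openai/math.

\bibitem{Paulsen} V.~Paulsen, \emph{Completely Bounded Maps and Operator
Algebras}, Cambridge University Press, 2002.

\bibitem{PS} V.I.~Paulsen and R.R.~Smith, \emph{Multilinear maps and tensor
norms on operator systems}, J. Funct. Anal. \textbf{73} (1987), 258--276.

\bibitem{Schwartz} L.~Schwartz, \emph{Sous-espaces hilbertiens d'espaces
vectoriels topologiques et noyaux associ\'es (noyaux reproduisants)}, J. Analyse
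Math. \textbf{13} (1964), 115--256.

\bibitem{Smith} R.R.~Smith, \emph{Completely bounded module maps and the
Haagerup tensor product}, J. Funct. Anal. \textbf{102} (1991), 156--175.

\bibitem{Voiculescu} D.-V.~Voiculescu, \emph{Free analysis questions II: the
Grassmannian completion and the series expansions at the origin}, J. Reine
Angew. Math. \textbf{645} (2010); arXiv:0806.0361.

\bibitem{Wittstock} G.~Wittstock, \emph{Ein operatorwertiger Hahn--Banach Satz},
J. Funct. Anal. \textbf{40} (1981), 127--150.

\end{thebibliography}

\end{document}
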